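\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\bf Weak $B_k$--sets: a uniform bound and\\ the exact maximum for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for all $k\ge2$ and $N\ge1$, a set $A\subseteq[N]$ in which no two disjoint $k$-element subsets have the same sum satisfies $|A|\le 21kN^{1/k}$. For $C\log N\le k<N/2$ we find the largest size of such a set exactly. It is $2k+\lfloor\log_2((N-1)/L)\rfloor$, where $L=2k-1$ for odd $k$ and $L=2k$ for even $k$.
\end{abstract}

\section{Introduction}

Let $k\ge 2$. A set of integers is a $B_k$--set if it contains only those solutions of
\begin{equation}\label{eq}
x_1+\dots+x_k=y_1+\dots+y_k
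\end{equation}
whose two sides agree up to order. Counting the $k$-fold sums shows that a $B_k$--set $A\subseteq[N]$ has $O(kN^{1/k})$ elements. For fixed $k$ and $N\to\infty$, Bose and Chowla \cite{BC} gave examples of size $(1-o(1))N^{1/k}$, and Green \cite{Green} proved that
$$|A|\le(1+o(1))(1+\varepsilon_k)\frac{k}{2e}N^{1/k},$$
where $\varepsilon_k\to0$ as $k\to\infty$.

A weak $B_k$--set, or $B_k^*$--set, is only required to contain no solution of (\ref{eq}) in $2k$ distinct elements. Let $F_k^*(N)$ be the largest size of such a set in $[N]$. Sums may now coincide, so the counting argument is lost. Ruzsa \cite{Ruzsa} obtained
$$F_k^*(N)\le(1+o(1))k^{2-1/k}N^{1/k}.$$
Timmons \cite{Timmons} lowered the coefficient to $(1+\varepsilon_k)k^2/4$, and for odd $k$ he constructed examples of size $(1-o(1))2^{1-1/k}N^{1/k}$. The main theorem of Schoen and Shkredov \cite{SS} states that
$$F_k^*(N)\le16k^{3/2}N^{1/k}\qquad\text{for }N\ge(2k^{9/2})^k,$$
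a hypothesis which confines $k$ to $O(\log N/\log\log N)$. For fixed $k$, Frederickson and Yepremyan \cite{FY} recently showed that $O_k(N^{1/k})$ elements also force solutions which are nondegenerate in a stronger sense.

We remove the hypothesis on $N$, replace $k^{3/2}$ by $k$, and determine $F_k^*(N)$ as soon as $k$ exceeds a constant multiple of $\log N$. All logarithms are to base $2$.

\begin{theorem}\label{main}
{\rm(i)} For all $k\ge2$ and $N\ge1$,
$$F_k^*(N)\le 6k+(8k-4)(2k^{3/2}N)^{1/k}\le21kN^{1/k}.$$
{\rm(ii)} There is an absolute constant $C$ such that, for $C\log N\le k<N/2$,
$$F_k^*(N)=2k+\Big\lfloor\log\frac{N-1}{L}\Big\rfloor,\qquad
L=\begin{cases}2k-1&\text{if $k$ is odd},\\ 2k&\text{if $k$ is even}.\end{cases}$$
\end{theorem}

Any $2k-1$ integers form a $B_k^*$--set, so (i) has the correct order whenever $\log N\ll k\le N/2$. The range in (ii) is optimal up to the value of $C$. Indeed, let $N$ be large and $k\le\frac1{20}\log N$, and pick $n=\lceil2\log N\rceil$ elements of $[N]$ independently at random. The probability of a repetition, or of two disjoint $k$-subsets with equal sums, is at most $(n^2+\binom nk^2)/N<1$. Hence $F_k^*(N)\ge2\log N$, which exceeds the value in (ii). We do not determine $F_k^*(N)$ for $k<C\log N$. For fixed $k$ and $N\to\infty$ a factor of order $k$ still separates (i) from the constructions, as is the case for $B_k$--sets, and for small $k$ the coefficients in \cite{Ruzsa,Timmons} are smaller than ours.

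The closest relatives of (ii) concern sequences in finite groups. For $d<2k$, any $2k+d$ elements of $\Z_2^d$ contain $2k$ with sum zero \cite{EFIN,Sid}. Any $n+\lfloor\log n\rfloor$ elements of $\Z_n$ contain $n$ with a vanishing signed sum \cite{ACFKP}; see \cite{AGS} for other groups. Our extremal example uses powers of two in the same way as \cite{ACFKP}.

\section{The proof of the main result}

For a finite set of integers $A$ and $v\in\Z^A$ let
$$\omega(v)=\Big(\sum_{a\in A}v_aa,\ \sum_{a\in A}v_a\Big)\in\Z^2.$$
A \emph{signing} of $W\subseteq A$ is a vector $\sigma$ equal to $\pm1$ on $W$ and to $0$ elsewhere. It is \emph{balanced} if $\omega(\sigma)=0$, a property which is not affected by translating $A$. Thus $A$ is a $B_k^*$--set precisely when none of its $2k$-element subsets has a balanced signing. We write $1_P$ for the indicator vector of $P$, and $g(S)$ for the greatest common divisor of the differences of elements of $S$. The empty set has diameter $0$.

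For a real vector $z$ with $n$ coordinates put
$$z_T=\prod_{a\in T}z_a,\qquad E_j(z)=\binom nj^{-1}\sum_{|T|=j}z_T.$$
For $\theta=(t,\varphi)\in(\mathbb R/\Z)^2$ let $c=c(\theta)$ be the vector with coordinates $c_a=\cos2\pi(at+\varphi)$, $a\in A$. With $e(x)=e^{2\pi ix}$ we have
\begin{equation}\label{expand}
c_T=2^{-|T|}\sum_{\sigma\text{ a signing of }T}e(\omega(\sigma)\cdot\theta).
\end{equation}

We begin by showing that $E_j$ cannot be very negative when $j$ is even. This rests on the classical location of the zeros of Krawtchouk polynomials, and we use it in the spirit of Delsarte's method \cite{Delsarte}.

\begin{lemma}\label{kraw}
Let $j\ge2$ be even, $n>3j$ and $z\in[-1,1]^n$. Then
$$E_j(z)\ge-\Big(\frac{4j-4}{n-3j+2}\Big)^{j/2}.$$
\end{lemma}

\begin{proof}
As $E_j$ is affine in each coordinate, we may assume that $z\in\{\pm1\}^n$. Let $y=E_1(z)$. Since $z_a^2=1$,
$$nyE_i(z)=(n-i)E_{i+1}(z)+iE_{i-1}(z).$$
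Hence $E_j(z)=p(y)$ for a polynomial $p$ of degree $j$ with $p(1)=1$. By the recurrence, the zeros of $p$ are the eigenvalues of the symmetric tridiagonal $j\times j$ matrix with zero diagonal and off-diagonal entries $\sqrt{i(n-i+1)}/n$, $1\le i\le l$, where $l=j-1$. They are therefore real numbers $\pm y_1,\dots,\pm y_{j/2}$ with
$$y_i^2\le\beta:=4l(n-l+1)/n^2.$$
The identity $n^2(1-\beta)=(n-l+1)(n-3l-1)+(l-1)^2$ gives $\beta<1$ and $\beta/(1-\beta)\le4l/(n-3l-1)$. Finally,
$$p(y)=\prod_{i=1}^{j/2}\frac{y^2-y_i^2}{1-y_i^2}$$
is nonnegative if $y^2\ge\beta$, and has absolute value at most $(\beta/(1-\beta))^{j/2}$ otherwise.
\end{proof}

This already gives the uniform bound.

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Let $A\subseteq[N]$ be a $B_k^*$--set with $n=|A|>6k$, and let $q=kN$. The sums of two disjoint $k$-subsets of $A$ are different modulo $q$, so by (\ref{expand})
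$$\sum_{l=0}^{q-1}\int_0^1E_{2k}\big(c(l/q,\varphi)\big)\,d\varphi=0.$$
The term $l=0$ equals $4^{-k}\binom{2k}{k}\ge1/(2\sqrt k)$. Bounding the other terms by Lemma \ref{kraw}, we get
$$\frac1{2\sqrt k}\le kN\Big(\frac{8k-4}{n-6k+2}\Big)^k,$$
which yields the first inequality. The second follows from $(8-4/k)(2k^{3/2})^{1/k}\le15$. This is checked directly for $k=2,3,4$, while $(2k^{3/2})^{1/k}<15/8$ for $k\ge5$.
\end{proof}

From now on we assume that $C\log N\le k<N/2$, and we put
$$m=\lceil4\log N\rceil.$$
Then $k\ge C$ and $m\le5k/C$. The constant $C$ is chosen after all the other constants, and $o(k)$ denotes a quantity whose ratio to $k$ tends to $0$ as $C\to\infty$. We shall first show that a set violating (ii) is concentrated in one residue class to a modulus of order $N/k$. We then use this class to construct a solution of (\ref{eq}).

The vector $\omega(1_P)$, $P\subseteq[N]$, takes at most $(N^2+1)(N+1)\le N^4$ values. This has the following consequence.

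\begin{lemma}\label{greedy}
Every $B\subseteq[N]$ has a subset $W$ with a balanced signing such that $|B\setminus W|\le m$.
\end{lemma}

\begin{proof}
Take a largest $W\subseteq B$ with a balanced signing $\sigma$. If $\omega(1_P)=\omega(1_{P'})$ for distinct $P,P'\subseteq B\setminus W$, then $\sigma+1_P-1_{P'}$ is a balanced signing of a larger set. Hence $2^{|B\setminus W|}\le N^4$.
\end{proof}

To modify a balanced signing we need to be able to prescribe many of its signs. We say that $W$ \emph{shatters} $S\subseteq W$ if every signing of $S$ extends to a balanced signing of $W$. The tool here is Pajor's form \cite{Pajor} of the Sauer--Shelah lemma.

\begin{theorem}\label{pajor}
If $U$ is finite and $\mathcal F\subseteq\{\pm1\}^U$, then there are at least $|\mathcal F|$ sets $S\subseteq U$ such that every element of $\{\pm1\}^S$ is the restriction of a member of $\mathcal F$.
\end{theorem}

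\begin{lemma}\label{shatter}
For every nonempty $B\subseteq[N]$ there are $S\subseteq W\subseteq B$ such that $W$ shatters $S$, $|B\setminus W|\le m$, and
\begin{equation}\label{rep}
|S\setminus R|\ge\tfrac14|B\setminus R|-\sqrt{m|B|}
\end{equation}
whenever $R$ is empty or is a residue class to any modulus.
\end{lemma}

\begin{proof}
Let $P,P'$ be independent uniformly random subsets of $B$, and let $U=P\triangle P'$. Then $U$ is uniform and, given $U$, the vector $1_P-1_{P'}$ is a uniform signing of $U$. If $b(U)$ is the number of balanced signings of $U$, the Cauchy--Schwarz inequality gives
$$\E\,2^{-|U|}b(U)=\mathbb P\big(\omega(1_P)=\omega(1_{P'})\big)\ge N^{-4}.$$
Let $S$ be a uniformly random subset of $U$. By Theorem \ref{pajor}, $U$ shatters $S$ with probability at least $N^{-4}$.

On the other hand, $S$ contains each element of $B$ independently with probability $1/4$. By Hoeffding's inequality \cite{Hoeffding}, (\ref{rep}) fails for a given $R$ with probability at most $e^{-2m}\le N^{-8}$. There are at most $N^2$ different sets $B\setminus R$. So for some outcome $U$ shatters $S$ and (\ref{rep}) holds for all $R$. Let $W$ be the union of $U$ and the subset of $B\setminus U$ given by Lemma \ref{greedy}.
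\end{proof}

For $Y\subseteq[N]$ define
$$V(Y)=\{\omega(1_P):P\subseteq Y\},\qquad \mu(Y)=\frac{|V(Y)|}{k(k\diam Y+mN)}.$$
The denominator is at most $2k^2N$. The $h$-element subsets of a set of $s$ integers have at least $h(s-h)+1$ different sums, and summing over $h$ gives
\begin{equation}\label{cube}
|V(Y)|\ge(|Y|+1)^3/12.
\end{equation}

The next lemma is the central step. It takes a balanced signing of nearly all of $A$ and corrects the size of its support to exactly $2k$, by exchanging elements inside the support for elements outside it. This succeeds unless one of the numbers $\mu(Y_j)$ is small.

\begin{lemma}\label{exchange}
Let $A\subseteq[N]$ be a $B_k^*$--set with $|A|=2k+r$, $1\le r\le m$. Suppose that $W\subseteq A$, $|A\setminus W|\le m$, and $W$ shatters the union of pairwise disjoint sets $Z,Y_0,\dots,Y_m$, where $|Z|=300m$ and $|Y_j|\le k$ for all $j$. Then for some $j$
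$$\mu(Y_j)\le10^6\cdot2^{-r-|j-r|}.$$
\end{lemma}

\begin{proof}
Consider the sets $D\subseteq A$ such that $|D|\le m$ and $A\setminus D$ shatters $Z\cup Y_0\cup\dots\cup Y_{|D|}$. One of them is $A\setminus W$. Choose a smallest one and put $j=|D|$, $Y=Y_j$, $V=V(Y)$. The set $A\setminus D$ has a balanced signing, so its size $2k+r-j$ is even and different from $2k$. Let
$$G(\theta)=\frac1{|V|}\Big|\sum_{v\in V}e(2v\cdot\theta)\Big|^2.$$
Every frequency of $G$ has the form $2\omega(u)$ with $u\in\{0,\pm1\}^Y$. We claim that
\begin{equation}\label{orth}
\int G=1,\qquad \int Gc_T=0\quad\text{for }\emptyset\ne T\subseteq D.
\end{equation}
The first equality is Parseval's identity. If the second fails, then by (\ref{expand}) we have $\omega(w)=2\omega(u)$ for a signing $w$ of $T$ and some $u\in\{0,\pm1\}^Y$. Any signing of $Z\cup Y_0\cup\dots\cup Y_{j-1}$ extends to a balanced signing $\sigma$ of $A\setminus D$ which agrees with $u$ on the support of $u$. Then $\sigma-2u+w$ is a balanced signing of $(A\setminus D)\cup T$ extending the same signing. Thus $D\setminus T$ contradicts the choice of $D$.

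Fix $b\in Y$, or any $b\in A$ if $Y$ is empty. Let $\Omega$ be the set of $\theta=(t,\varphi)$ with
$$|t|\le\frac1{40(k\diam Y+mN)},\qquad|bt+\varphi|\le\frac1{40k}.$$
On $\Omega$ we have $|v\cdot\theta|\le1/20$ for all $v\in V$, so $G\ge|V|/4$ there. Since $\Omega$ has measure $\mu(Y)/(400|V|)$,
\begin{equation}\label{arc}
\int_\Omega G\ge\mu(Y)/1600.
\end{equation}
On $\Omega$ we also have $|at+\varphi|\le1/(20m)$, and hence $1-1/(20m^2)\le c_a\le 1$, for all $a\in A$. So any product of at most $2m$ of the numbers $c_a$ is at least $1/2$ on $\Omega$.

Suppose that $j>r$. The function $\prod_{d\in D}(1+c_d)=\sum_{T\subseteq D}c_T$ is nonnegative, and it is at least $2^{j-1}$ on $\Omega$. By (\ref{orth}) and (\ref{arc}) we get $1\ge2^j\mu(Y)/3200$, which is enough.

Now suppose that $j<r$, so that $\Delta=r-j$ is even and positive. For $z\in[-1,1]^Z$ put
$$\Phi(\theta,z)=\sum_{T\subseteq D}c_TE_{|T|+\Delta}(z),\qquad\Psi(\theta,z)=\sum_{T\subseteq D}c_TE_{|T|}(z),$$
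and let $\Phi(\theta)$ be the value of $\Phi(\theta,z)$ at $z=(c_a(\theta))_{a\in Z}$. Then
\begin{equation}\label{vanish}
\int G\Phi=0.
\end{equation}
Otherwise (\ref{expand}) would give $\omega(w-w'-2u)=0$, where $u\in\{0,\pm1\}^Y$, $w$ is a signing of some $T\subseteq D$, and $w'$ is a signing of some $T'\subseteq Z$ with $|T'|=|T|+\Delta$. Take a balanced signing $\sigma$ of $A\setminus D$ which agrees with $w'$ and $u$ on their supports. Then $\sigma+w-w'-2u$ is a balanced signing of a set of size $2k+\Delta+|T|-|T'|=2k$, which is impossible.

It remains to bound $\Phi$ from below outside $\Omega$. If $\pi:D\to Z$ is a uniformly random injection, then expanding the products shows that
\begin{align*}
\Psi(\theta,z)&=\E\prod_{d\in D}(1+c_dz_{\pi(d)}),\\
\Phi(\theta,z)&=\E\Big[E_\Delta\big(z|_{Z\setminus\pi(D)}\big)\prod_{d\in D}(1+c_dz_{\pi(d)})\Big].
\end{align*}
These products are nonnegative, and $|Z|-j-3\Delta\ge256m$. Hence $\Psi\ge0$, and Lemma \ref{kraw} gives $\Phi(\theta,z)\ge-\eta\Psi(\theta,z)$ with
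$$\eta=\Big(\frac{\Delta}{64m}\Big)^{\Delta/2}\le\frac\Delta m\,8^{-\Delta}.$$
If $z\in\{\pm1\}^Z$ has $i$ negative coordinates, then $\Psi(\theta,z)$ depends only on $i$ and $\theta$. Denote it by $\Psi_i(\theta)$, and note that $\int G\Psi_i=1$ by (\ref{orth}). As $\Phi(\theta,z)$ is affine in each coordinate of $z$, its minimum in $z$ is attained on $\{\pm1\}^Z$. Therefore
$$\Phi(\theta)\ge-\eta\sum_{i=0}^{300m}\Psi_i(\theta)\qquad\text{for all }\theta.$$
On $\Omega$ we have $\Phi\ge2^{j-1}$, because $2j+\Delta\le2m$. Together with (\ref{arc}) and (\ref{vanish}), these bounds give
$$\frac{2^j\mu(Y)}{3200}\le(300m+1)\eta\le301\cdot4^{-\Delta},$$
that is, $\mu(Y)\le963200\cdot2^{-r-\Delta}$.
\end{proof}

To apply Lemma \ref{exchange} we need sets with many subset sums. The following dichotomy combines the greedy argument of Erd\H os and Heilbronn \cite{EH} and Olson \cite{Olson} with reduction modulo the diameter, as used by Lev \cite{Lev}.

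\begin{lemma}\label{growth}
Let $K\ge1$ and $s\ge240K^3$ be integers, and let $S$ be a finite set of at least $6s$ integers. There are $Y\subseteq S$ with $|Y|\le4s$, an integer $h\le2s$, and a set $X$ of sums of $h$-element subsets of $Y$ such that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $|X|\ge Ks^2$;
\item[\rm(b)] with $g=g(S\setminus Y)$, we have $\diam(S\setminus Y)\le10K^2sg$, and $X-X$ contains $gz$ for every integer $z$ with $|z|\le s^2/(5K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $Y\subseteq S$ of size $2s$, and let $X$ consist of the sums of its $s$-element subsets, so that $|X|>s^2$. Write $\lambda(d)=|(X+d)\setminus X|$ for the current set $X$. If $\lambda(a-a')>Ks$ for some $a,a'\in S\setminus Y$, add $a,a'$ to $Y$ and replace $X$ by $(X+a)\cup(X+a')$. This increases $|X|$ by more than $Ks$. If $s$ such steps can be made, then (a) holds.

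So we may assume that the process stops earlier and that $|X|<Ks^2$. Then $|S\setminus Y|\ge2s$, and $\lambda\le Ks$ on the difference set of $S\setminus Y$. Write this difference set as $\{gy:y\in H\}$, and let $uH$ denote the $u$-fold sumset of $H$. Put $i=\lfloor s/(4K)\rfloor$, so that $i\ge s/(5K)$ and $i\ge60K^2$. The function $\lambda$ is subadditive. Hence for $z\in2iH$ we have $\lambda(gz)\le s^2/2$, and so $|X\cap(X+gz)|\ge|X|/2$. As $\sum_d|X\cap(X+d)|=|X|^2$, we conclude that
\begin{equation}\label{period}
gz\in X-X\quad\text{for all }z\in2iH,\qquad|2iH|\le2|X|<2Ks^2.
\end{equation}

Let $\ell=\max H\ge s$. The image $\bar H$ of $H$ in $\Z_\ell$ is symmetric, contains $0$, generates $\Z_\ell$ and has at least $s$ elements. We have
\begin{equation}\label{ball}
|u\bar H|\ge\min(\ell,us/3)\qquad\text{for }u\ge1.
\end{equation}
Indeed, if $u\bar H\ne\Z_\ell$, then some point $z_u$ is at distance $u$ from $0$ in the Cayley graph of $\bar H$. If $0=z_0,z_1,\dots,z_u$ is a shortest path, the sets $z_{3p}+\bar H$, $0\le3p<u$, are disjoint subsets of $u\bar H$.

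Since $2iH$ contains $iH+\{0,\ell,\dots,i\ell\}$, (\ref{period}) and (\ref{ball}) give $i\min(\ell,is/3)<2Ks^2$. Thus $\min(\ell,is/3)<10K^2s$, and therefore $\ell<10K^2s$. Using (\ref{ball}) again, $u\bar H=\Z_\ell$ for $u=30K^2$. So every integer $z$ with $|z|\le i\ell$ can be written as $y+p\ell$ with $y\in uH$ and $|p|\le i+u$. It follows that $z\in(i+2u)H\subseteq2iH$. As $i\ell\ge s^2/(5K)$, this proves (b).
\end{proof}

We can now locate the residue class.

\begin{lemma}\label{class}
There is an absolute constant $\gamma\in(0,1)$ with the following property. If $A\subseteq[N]$ is a $B_k^*$--set with $|A|=2k+r$, $1\le r\le m$ and $2^r\ge N/(2k)$, then some residue class to a modulus $M\ge\gamma N/k$ contains more than $3k/2$ elements of $A$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma \ref{shatter} to $A$. By (\ref{rep}), $|S|\ge k/2-o(k)$, and every class to a modulus at least $\gamma N/k$ misses at least $k/8-o(k)$ elements of $S$. Hence
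\begin{equation}\label{robust}
|S'|\ge k/3\ \text{ and }\ g(S')<\gamma N/k\qquad\text{if }S'\subseteq S,\ |S\setminus S'|\le k/10.
\end{equation}
We shall contradict Lemma \ref{exchange} by finding disjoint sets $Z,Y_0,\dots,Y_m\subseteq S$ with $|Z|=300m$ and
\begin{equation}\label{goal}
\mu(Y_j)>2\cdot10^6\cdot2^{-|j-r|}\,k/N\qquad\text{for all }j.
\end{equation}

Choose $Z$ arbitrarily, using at most $k/30$ elements. For $j\ne r$, any set of size $\lfloor k/(100(j-r)^2)\rfloor$ satisfies
$$\mu\ge\frac{k}{24\cdot10^6(j-r)^6N}$$
by (\ref{cube}). This gives (\ref{goal}) when $|j-r|>J$, for a suitable absolute constant $J$. We choose these sets $Y_j$ arbitrarily, and together they use at most $k/30$ elements.

At most $2J+1$ sets remain. Put $\varepsilon=1/(150(2J+1))$ and $s=\lfloor\varepsilon k\rfloor$. We choose the remaining sets one at a time, each of size at most $5s$, so that they also use at most $k/30$ elements in total. At each step apply Lemma \ref{growth} to the unused part $S'$ of $S$.

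In case (a) let $Y_j$ be $Y$ together with $s$ further elements of $S'$. Adding $0,1,\dots,s$ of these elements to the subsets which give $X$, we see that $|V(Y_j)|\ge Ks^3$. Hence
$$\mu(Y_j)\ge\frac{K\varepsilon^3}3\cdot\frac kN.$$
In case (b) we apply (\ref{robust}) to $S'\setminus Y$ and get $\diam(S'\setminus Y)\le10K^2\gamma N$. Let $Y_j$ consist of any $s$ elements of $S'\setminus Y$. By (\ref{cube}),
$$\mu(Y_j)\ge\frac{\varepsilon^3}{12(10K^2\gamma+m/k)}\cdot\frac kN.$$
Both bounds imply (\ref{goal}) if we take first $K$ large, then $\gamma$ small, and then $C$ large.
\end{proof}

Our last lemma says that a large part of such a class can cancel any small vector which meets the obvious congruence conditions. Here $\gamma$ is the constant of Lemma \ref{class}.

\begin{lemma}\label{absorb}
Let $M\ge\gamma N/k$, and let $B\subseteq M\Z$ lie in an interval of $N$ consecutive integers containing $0$. Suppose that $k\le|B|\le2k$, and that $g(B')=M$ whenever $B'\subseteq B$ and $|B\setminus B'|\le\gamma k/10$. If integers $x,h$ satisfy
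$$|x|\le3mN,\quad|h|\le3m,\quad x\equiv\sum_{b\in B}b\pmod{2M},\quad h\equiv|B|\pmod2,$$
then $B$ has a signing $\tau$ with $\omega(\tau)=(x,h)$.
\end{lemma}

\begin{proof}
Take $S\subseteq W\subseteq B$ from Lemma \ref{shatter}, which applies by translation. Since $W$ has a balanced signing, its size is even and its sum is divisible by $2M$. Hence
$$(x,h)-\omega(1_{B\setminus W})=2(x',h'),\qquad M\mid x',\quad|x'|\le2mN,\quad|h'|\le2m.$$
It suffices to find $u\in\{0,\pm1\}^S$ with $\omega(u)=(x',h')$. For then we can take a balanced signing $\sigma$ of $W$ equal to $-u$ on the support of $u$, and put $\tau=\sigma+2u+1_{B\setminus W}$.

Apply Lemma \ref{growth} to $S$ with $s=\lfloor\gamma k/200\rfloor$ and $K=\lceil500/\gamma^2\rceil$. This is allowed, as $|S|\ge k/4-o(k)$. The set $X$ consists of multiples of $M$ in an interval of length $2sN$, so $|X|\le2sk/\gamma+1<Ks^2$. Thus (b) holds. A residue class modulo a proper multiple of $M$ misses more than $\gamma k/10$ elements of $B$. By (\ref{rep}) it misses more than $4s$ elements of $S$, and so $g(S\setminus Y)=M$.

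Let $u'$ be equal to the sign of $h'$ on $|h'|$ elements of $S\setminus Y$, and to $0$ elsewhere. Then $(x',h')-\omega(u')=(x'',0)$, where $M\mid x''$ and
$$|x''|\le4mN\le4mkM/\gamma\le s^2M/(5K).$$
By (b), $(x'',0)=\omega(1_P-1_{P'})$ for some $P,P'\subseteq Y$. Take $u=u'+1_P-1_{P'}$.
\end{proof}

The upper bound in Theorem \ref{main}(ii) comes from the following statement.

\begin{theorem}\label{upper}
If $A\subseteq[N]$ and $|A|=2k+r$, where $1\le r\le m$ and $2^rL\ge N$, then $A$ is not a $B_k^*$--set.
\end{theorem}

To deduce Theorem \ref{main}(ii), let $p=\lfloor\log((N-1)/L)\rfloor\ge0$. Theorem \ref{upper} with $r=p+1$ gives $F_k^*(N)\le2k+p$. For the opposite inequality consider
$$Q=\{0,1,\dots,2k-2,L\},\qquad A=\{2^pq:q\in Q\}\cup\{2^i:0\le i<p\}.$$
Then $|A|=2k+p$ and $A+1\subseteq[N]$. A vanishing signed sum of elements of $A$ cannot involve any $2^i$ with $i<p$, as one sees by reducing it modulo $2^{i+1}$ for the least such $i$. So a solution of (\ref{eq}) in distinct elements would split $Q$ into two parts with equal sums. But the sum of $Q$ is $(k-1)(2k-1)+L$, which is odd. Hence $A+1$ is a $B_k^*$--set.

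\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $A$ is a $B_k^*$--set. Let $A_0$ be its intersection with the class given by Lemma \ref{class}, and let $M$ be the modulus. As long as some class modulo a proper multiple of $M$ contains all but at most $\gamma k/5$ elements of $A_0$, pass to that class and modulus. After $i\le\lceil1/\gamma\rceil$ steps we have $|A_0|>11k/10$, and hence
$$2^i\gamma N/k\le M<N/k.$$
This is impossible for $i=\lceil1/\gamma\rceil$, so the process stops earlier. At the end,
$$|A_0|>11k/10,\qquad\gamma N/k\le M<N/k\le2^{r+1},$$
and $g(A')=M$ whenever $A'\subseteq A_0$ and $|A_0\setminus A'|\le\gamma k/5$. Translate $A$ so that $0\in A_0$. Then $A_1=A\setminus A_0$ contains no multiple of $M$.

Call a signing $\tau$ of a set $T\subseteq A_1$ \emph{good} if $\omega(\tau)=(x,h)$ with $M\mid x$, $|x|\le3mN$ and $|h|\le3m$. For a good signing,
\begin{equation}\label{no}
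\text{no }B\subseteq A_0\text{ satisfies both }|B|+|T|=2k\text{ and }\sum_{b\in B}b\equiv x\pmod{2M}.
\end{equation}
Indeed, such a set $B$ would omit $r-|A_1\setminus T|\le m\le\gamma k/10$ elements of $A_0$. Lemma \ref{absorb} would then give a signing of $B$ with $\omega=(-x,-h)$, and so a balanced signing of $B\cup T$.

It follows that every good signing has
\begin{equation}\label{left}
|A_1\setminus T|\ge r.
\end{equation}
Otherwise $B$ has to omit at least one element of $A_0$. Since $g(A_0)=M$, the set $A_0$ meets both classes $0$ and $M$ modulo $2M$, so we can choose the omitted elements to satisfy the congruence in (\ref{no}).

We now construct a good signing. By Lemma \ref{greedy} there is $D_0\subseteq A_1$ with $|D_0|\le m$ such that $A_1\setminus D_0$ has a balanced signing. Remove from $D_0$ a largest subset which has a signed sum divisible by $M$, and let $D$ be what remains. The set $T=A_1\setminus D$ then has a signing $\tau$ with
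$$\omega(\tau)=(x,h),\qquad M\mid x,\quad|x|\le mN,\quad|h|\le m.$$
By maximality the subset sums of $D$ are distinct modulo $M$, so $2^{|D|}\le M<2^{r+1}$. In view of (\ref{left}),
$$|D|=r,\qquad2^r\le M<2^{r+1}.$$

Suppose that $T$ contains an element $a$. Let $\tau'$ be obtained from $\tau$ by changing the sign of $a$, and let $x'=x\pm2a$ be the first coordinate of $\omega(\tau')$. If $M\mid2a$, then $\tau'$ is good, and $x'\equiv x+M\pmod{2M}$ because $M\nmid a$. Thus one of $\tau,\tau'$ violates (\ref{no}) with $B=A_0$. If $M\nmid2a$, then $M\nmid x'$. The subset sums of $D$ occupy more than half of the residues modulo $M$, so
$$x'+\sum_{d\in P}d\equiv\sum_{d\in P'}d\pmod M$$
for some $P,P'\subseteq D$, which are necessarily distinct. Then $\tau'+1_P-1_{P'}$ is a good signing which violates (\ref{left}).

Hence $T$ is empty and $|A_0|=2k$. Consequently
$$(2k-1)M\le\diam A_0<N\le2^rL\le LM.$$
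This forces $L=2k$, so $k$ is even, and $A_0$ is an arithmetic progression of length $2k$. Repeating the pattern $+,-,-,+$ along it gives a balanced signing of $A_0$, a contradiction.
\end{proof}

\end{document}
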